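\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\ep{\varepsilon}
\newcommand\Fc{\widetilde F}
\newcommand\hor{\mathfrak{h}}
\newcommand\la{\lambda}
\newcommand\mm{\mathsf m}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\begin{document}

\title[Boundary limits of $\lambda$-polyharmonic functions]
{A short proof of the boundary limit theorems for
$\lambda$-polyharmonic functions on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31C20; 05C05, 60G50}
\keywords{Regular tree, $\la$-polyharmonic functions, polyspherical functions,
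Dirichlet problem at infinity, Fatou theorem}

\begin{abstract}
Sava-Huss and Woess proved Dirichlet and Fatou type theorems for
$\lambda$-polyharmonic functions on a regular tree, normalised by polyspherical
functions. We obtain both theorems, together with the asymptotics of the
polyspherical functions, from one termwise passage to the limit in a geometrically
dominated sum. No maximal operators are used. The proof is self-contained and
applies to every complex $\lambda$ outside the $\ell^2$-spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of {\sc Almansi}~\cite{Al}, the solutions of $\Delta^n f = 0$ in the
unit disk are built from $n$ harmonic functions, and so they can be studied through
Poisson integrals. In the discrete version of this theory, the disk becomes a
homogeneous tree $T$ and the equation becomes $(\la\cdot I - P)^n f = 0$, where $P$
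takes the average over the neighbours of a vertex. Representations of the solutions
by integrals over the boundary $\partial T$ go back to {\sc Cartier}~\cite{Ca} for
$n=1$ and to {\sc Cohen et al.}~\cite{CCGS} for $\la = 1$.
{\sc Picardello and Woess}~\cite{PiWo} obtained them for all $n$ and all $\la$
outside the $\ell^2$-spectrum $[-\rho\,,\rho]$ of $P$.

The question of how such an integral recovers its boundary data was answered by
{\sc Kor\'anyi and Picardello}~\cite{KoPi} for eigenfunctions, and by
{\sc Sava-Huss and Woess}~\cite{SW} for all orders. The main result of \cite{SW} is
the pair of Theorems 4.1 and 4.6 of that paper, stated for $|\la| > \rho$. After
division by a polyspherical function, the integral of a continuous function
converges to that function at every boundary point, and the integral of a complex
measure converges non-tangentially, almost everywhere, to the density of its
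absolutely continuous part.

The proof in \cite{SW} has several stages. It finds the asymptotics of the integrals
of the kernel and of its absolute value, and shows that the normalised kernel is an
approximate identity. It then bounds a non-tangential maximal operator by the
Hardy--Littlewood operator, quotes the weak type inequality for the latter, and
passes from continuous to integrable data by approximation and the Borel--Cantelli
lemma. Singular measures are treated separately. The later work of
{\sc Picardello, Salvatori and Woess}~\cite{PSW} on the hyperbolic disk also relies
on approximate identities and maximal inequalities.

Here we take a shorter route. After the preliminaries of \S\ref{sec:trees}, we write
in \S\ref{sec:spherical} the integral of a measure $\nu$ at a vertex $x$ as an exact
sum. Its terms involve the mean densities of $\nu$ on the boundary arcs belonging to
$x$ and its ancestors, with geometrically decaying weights. By dominated convergence,
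the normalised integral inherits the limits of those mean densities
(Proposition~\ref{pro:transfer}). Thereafter, $\la$ and $n$ play no further role in
the question of convergence. In \S\ref{sec:limits}, the Dirichlet type
Theorem~\ref{thm:Dir} follows because the averages of a continuous function over
small arcs are close to its values. The Fatou type Theorem~\ref{thm:Fat} follows from
a short covering argument, given in full, which deals with the singular and absolutely
continuous parts at once. Both are proved for all
$\la \in \C \setminus [-\rho\,,\rho]$. We also give a short proof of the uniqueness
theorem \cite[Thm.~4.7]{SW}, assuming only radial limits, and recover the solution of
the Riquier problem. Nothing is quoted beyond the Lebesgue--Radon--Nikodym
decomposition and the outer regularity of finite Borel measures on a compact metric
space.

The ingredients have predecessors. For eigenfunctions, expansions of Poisson integrals
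in terms of the martingale of mean densities go back to
{\sc Mantero and Zappa}~\cite{MZ}; see also {\sc Kumar and Rano}~\cite[\S 3]{KuRa}.
For the uniform measure, our sum is the one computed in \cite[Prop.~3.5]{SW}. The
simplification comes from carrying out that computation for an arbitrary measure and
passing to the limit in the identity itself. The proof of Lemma~\ref{lem:poly} is a
discrete version of an argument in \cite[\S 2]{PSW}. The covering argument is the
classical one for differentiation along a net, a subject going back to de la Vall\'ee
Poussin, see {\sc Saks}~\cite[Ch.~IV]{Sa}; the same selection of maximal arcs
underlies the weak type inequality. The first order difference in our uniqueness proof
is the one by which {\sc Bux, Hilgert and Weich}~\cite[\S 4]{BHW} invert the Poisson
transform.

\section{Homogeneous trees and polyharmonic kernels}\label{sec:trees}

Let $T$ be the tree in which all vertices have degree $q+1$, where $q \ge 2$. Let $d$
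be its graph distance, fix a root $o$, and put $|x| = d(o,x)$. We write $\pi(o,x)$ for
the geodesic from $o$ to $x$, and $x_k$ for the vertex on it at distance $k$
\emph{from $x$}. Thus $x_0 = x$ and $x_{|x|} = o$. For $x \ne o$, the vertex
$x^- = x_1$ is the \emph{predecessor} of $x$, and $x$ is a \emph{successor} of $x^-$.

The \emph{ends} $\xi \in \partial T$ correspond to the infinite geodesic rays
$\pi(o,\xi)$ issuing from $o$. The last vertex shared by $\pi(o,x)$ and $\pi(o,\xi)$
is denoted $x \wedge \xi$, and $x \to \xi$ means that $|x \wedge \xi| \to \infty$.
The \emph{arcs}
$$
\partial T_x = \{ \xi \in \partial T : x \in \pi(o,\xi) \}\,, \quad x \in T,
$$
are a basis of a compact metrisable topology on $\partial T$. Two arcs are either
nested or disjoint, and each arc lies in only finitely many others. The \emph{uniform
measure} $\mm$ is the Borel probability measure with
$\mm(\partial T_x) = 1\big/\bigl((q+1)q^{|x|-1}\bigr)$ for $x \ne o$.

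For $f: T \to \C$, let $Pf(x)$ be the mean of $f$ over the $q+1$ neighbours of $x$.
One calls $f$ \emph{$\la$-polyharmonic of order $n$} if $(\la\cdot I - P)^n f = 0$,
and \emph{$\la$-harmonic} if this holds with $n=1$.

Put $\rho = 2\sqrt q/(q+1)$. \emph{Throughout, $\la \in \C \setminus [-\rho\,,\rho]$
is fixed.} Then $1 - \rho^2/\la^2 \notin (-\infty\,,0]$, so this number has a square
root $w$ with $\operatorname{Re} w > 0$. Set
$$
s = \la w\,, \qquad F = \frac{q+1}{2q}\,(\la - s) \AND \Fc = \frac{q+1}{2q}\,(\la + s)\,.
$$
These are the numbers $s(\la)$, $F(\la)$ and $\Fc(\la)$ of \cite{SW}. They are
non-zero and satisfy
\begin{equation}\label{eq:F}
qF\Fc = 1\,, \qquad q(\Fc + F) = (q+1)\la\,, \qquad q(\Fc - F) = (q+1)s\,.
\end{equation}
Since $\operatorname{Re} w > 0$, the quotient
\begin{equation}\label{eq:t}
t = \frac{F}{\Fc} = \frac{1-w}{1+w} \qquad \text{satisfies} \qquad |t| < 1\,.
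\end{equation}
The \emph{Busemann function} is $\hor(x,\xi) = d(x, x\wedge \xi) - |x \wedge \xi|$.
For $n \ge 0$, and with $0^0 = 1$, define the kernel
$$
K_n(x,\xi) = F^{\hor(x,\xi)}\, \frac{\hor(x,\xi)^n}{n!\,s^n}\,.
$$
In \cite{SW}, it is written $K(x,\xi|\la)\,\hor_n(x,\xi|\la)$. For fixed $x$, it is a
locally constant function of $\xi$.

\begin{lem}\label{lem:poly}
For every end $\xi$, one has $(\la\cdot I - P)^n K_n(\cdot,\xi) = K_0(\cdot,\xi)$,
and this function is $\la$-harmonic.
\end{lem}

\begin{proof}
The function $\hor = \hor(\cdot,\xi)$ decreases by $1$ on passing from a vertex to its
neighbour in the direction of $\xi$, and increases by $1$ on passing to any of the
other $q$ neighbours. For a polynomial $p$, \eqref{eq:F} therefore gives
$(\la\cdot I - P)\bigl[F^{\hor}\,p(\hor)\bigr] = F^{\hor}\,p^*(\hor)$, where
$$
p^*(j) = \frac{q}{q+1}\Bigl( \Fc\,\bigl(p(j) - p(j-1)\bigr)
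- F\,\bigl(p(j+1) - p(j)\bigr) \Bigr).
$$
If $p$ is constant then $p^* = 0$. If $p$ has leading term $b\,j^k$ with $k \ge 1$,
then $p^*$ has leading term $k\,s\,b\,j^{k-1}$. Hence $n$ steps turn $j^n/(n!\,s^n)$
into $1$, and one more step gives $0$.
\end{proof}

\section{Polyspherical functions and mean densities}\label{sec:spherical}

\begin{dfn}\label{def:transform}
For a complex Borel measure $\nu$ on $\partial T$ and $x \in T$, let
$$
K_n\nu(x) = \int_{\partial T} K_n(x,\eta)\, d\nu(\eta) \AND
D_\nu(x) = (q+1)\,q^{|x|-1}\,\nu(\partial T_x)\,.
$$
The \emph{$n^{\text{th}}$ polyspherical function} is $\Phi_n = K_n\mm$.
\end{dfn}

By Lemma \ref{lem:poly}, $K_n\nu$ is $\la$-polyharmonic of order $n+1$. For $x \ne o$,
the number $D_\nu(x) = \nu(\partial T_x)/\mm(\partial T_x)$ is the \emph{mean density}
of $\nu$ on $\partial T_x\,$. The following proposition contains all that we need to
know about the kernel at infinity.

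\begin{pro}\label{pro:transfer}
Let $n \ge 0$, and put
$$
W_n(r) = \frac{q}{q+1}\,\frac{(-r)^n\,\Fc^{\,r}}{n!\,s^n} \AND
L = \frac{1-t/q}{1-t} \ne 0\,.
$$
{\rm (a)} $\Phi_n(x)$ depends only on $|x|$, and $\Phi_n(x) \sim L\,W_n(|x|)$ as
$|x| \to \infty$. In particular, $\Phi_n(x) \ne 0$ for large $|x|$.

\smallskip\noindent
{\rm (b)} Let $\xi \in \partial T$, and let $\Gamma$ be a subtree of $T$ containing
$\pi(o,\xi)$. If $D_\nu$ is bounded on $\Gamma$, then
$$
\lim_{x \to \xi,\; x \in \Gamma} D_\nu(x) = c \qquad \text{implies} \qquad
\lim_{x \to \xi,\; x \in \Gamma} \frac{K_n\nu(x)}{\Phi_n(x)} = c\,.
$$
\end{pro}

\begin{proof}
Let $|x| = r \ge 1$. The ends $\eta$ with $x \wedge \eta = x_k$ form the set
$\partial T_x$ if $k=0$, and the set $\partial T_{x_k} \setminus \partial T_{x_{k-1}}$
if $1 \le k \le r$. On this set, $\hor(x,\eta) = 2k-r$. Since
$F^{2k-r} = F^k\,(q\Fc)^{r-k} = \Fc^{\,r}\, t^k\, q^{r-k}$ and $|x_k| = r-k$,
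summation over $k$ gives
\begin{equation}\label{eq:sum}
\frac{K_n\nu(x)}{W_n(r)} = D_\nu(x) + \sum_{k=1}^{r} t^k
\Bigl(1 - \frac{2k}{r}\Bigr)^{\!n}
\Bigl( D_\nu(x_k) - \frac{1}{q}\,D_\nu(x_{k-1}) \Bigr).
\end{equation}
Under the hypotheses of (b), let $x \to \xi$ within $\Gamma$. All $x_k$ lie in
$\Gamma$, and $|1 - 2k/r| \le 1$, so the $k^{\text{th}}$ term of the sum has modulus
at most $2\,|t|^k \sup_\Gamma |D_\nu|$. This bound is summable by \eqref{eq:t}. For
fixed $k$ we have $x_k \to \xi$, because $|x_k \wedge \xi| \ge |x \wedge \xi| - k$.
Thus the $k^{\text{th}}$ term tends to $t^k(1 - 1/q)\,c$. By dominated convergence,
\begin{equation}\label{eq:lim}
\frac{K_n\nu(x)}{W_n(|x|)} \;\longrightarrow\;
c + \Bigl(1 - \frac1q\Bigr)\frac{t}{1-t}\,c = L\,c\,.
\end{equation}
Now $D_{\mm}(x) = 1$ for all $x \ne o$. Hence \eqref{eq:sum} shows that $\Phi_n(x)$
depends only on $|x|$, and \eqref{eq:lim} with $\nu = \mm$ and $c=1$ completes (a).
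Dividing \eqref{eq:lim} by this special case proves (b).
\end{proof}

In particular, $\Phi = \Phi_0$ is radial and $\la$-harmonic with $\Phi(o) = 1$, so it
is the usual \emph{spherical function}.

\section{Dirichlet, Fatou and Riquier type limits}\label{sec:limits}

We start with continuous data. Here $g\,\mm$ denotes the measure with density $g$ with
respect to $\mm$.

\begin{theorem}\label{thm:Dir}
Let $\la \in \C \setminus [-\rho\,,\rho]$, $n \ge 0$ and
$g \in \mathcal{C}(\partial T)$. The function $f = K_n(g\,\mm)$, which is
$\la$-polyharmonic of order $n+1$, satisfies
$$
\lim_{x \to \xi} \frac{f(x)}{\Phi_n(x)} = g(\xi) \quad \text{at each }\;
\xi \in \partial T.
$$
\end{theorem}

\begin{proof}
For $x \ne o$, the number $D_{g\,\mm}(x)$ is the average of $g$ over $\partial T_x\,$.
So $D_{g\,\mm}$ is bounded on $T$. As $x \to \xi$, the arc $\partial T_x$ eventually
lies in any given neighbourhood of $\xi$, whence $D_{g\,\mm}(x) \to g(\xi)$. Apply
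Proposition \ref{pro:transfer} with $\Gamma = T$.
\end{proof}

For a general measure, we apply the same proposition to smaller subtrees.

\begin{dfn}\label{def:cone}
For $a \ge 0$, the \emph{cone} $\Gamma_a(\xi)$ consists of the vertices within distance
$a$ of the ray $\pi(o,\xi)$, that is, of all $x$ with $d(x, x \wedge \xi) \le a$.
\end{dfn}

This is a subtree containing $\pi(o,\xi)$. Within it, $x \to \xi$ is equivalent to
$|x| \to \infty$. It is enough to consider integer values of $a$.

\begin{lem}\label{lem:diff}
Let $\nu$ be a complex Borel measure on $\partial T$ whose absolutely continuous part
with respect to $\mm$ is $g\,\mm$. For $\mm$-almost every $\xi$, one has for all
$a \ge 0$ that $D_\nu(x) \to g(\xi)$ as $x \to \xi$ within $\Gamma_a(\xi)$.
\end{lem}

\begin{proof}
Take $g$ to be a Borel function, and let $N$ be a Borel set with $\mm(N) = 0$ which
carries the singular part of $\nu$. Fix $c \in \Q + i\,\Q$ and a rational $\ep > 0$,
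and let $\sigma$ be the total variation measure of $\nu - c\,\mm$. Call an arc $A$
\emph{heavy} if $\sigma(A) > 2\ep\,\mm(A)$, and consider the Borel set
$$
B = B_{c,\ep} = \{ \xi \notin N : |g(\xi) - c| < \ep
\text{ and $\xi$ lies in infinitely many heavy arcs} \}.
$$
If $U \supset B$ is open, then the heavy arcs contained in $U$ cover $B$. The maximal
ones among them still cover $B$ and are disjoint, so that
$2\ep\,\mm(B) \le \sigma(U)$. By outer regularity, $\sigma(B)$ is the infimum of these
numbers $\sigma(U)$. As $B$ does not meet $N$, we get
$$
2\ep\,\mm(B) \le \sigma(B) = \int_B |g-c|\, d\mm \le \ep\,\mm(B)\,.
$$
Therefore $\mm(B) = 0$.

Now let $\xi$ lie outside $N$ and outside the countably many null sets $B_{c,\ep}\,$.
Given a rational $\ep > 0$, choose $c \in \Q + i\,\Q$ with $|g(\xi) - c| < \ep$. For
this pair, only finitely many heavy arcs contain $\xi$. If $x \in \Gamma_a(\xi)$ and
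$|x| > a$, then the arc $A = \partial T_{x_a}$ contains both $\xi$ and
$\partial T_x\,$, and $\mm(A) = q^a\,\mm(\partial T_x)$. For large $|x|$ it is not
heavy, and then
$$
|D_\nu(x) - g(\xi)| \le \ep + \frac{\sigma(\partial T_x)}{\mm(\partial T_x)}
\le \ep + q^a\,\frac{\sigma(A)}{\mm(A)} \le (1 + 2q^a)\,\ep\,.
$$
Since $\ep$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:Fat}
Let $\la \in \C \setminus [-\rho\,,\rho]$ and $n \ge 0$, and let $\nu$ be a complex
Borel measure on $\partial T$ with absolutely continuous part $g\,\mm$. The function
$f = K_n\nu$, which is $\la$-polyharmonic of order $n+1$, satisfies at $\mm$-almost
every $\xi \in \partial T$
$$
\lim_{x \to \xi,\; x \in \Gamma_a(\xi)} \frac{f(x)}{\Phi_n(x)} = g(\xi)
\quad \text{for all }\; a \ge 0\,.
$$
\end{theorem}

\begin{proof}
Let $\xi$ be as in Lemma \ref{lem:diff}. On $\Gamma_a(\xi)$, the function $D_\nu$ tends
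to $g(\xi)$ as $|x| \to \infty$. It is then also bounded there, since balls in $T$ are
finite. Apply Proposition \ref{pro:transfer} with $\Gamma = \Gamma_a(\xi)$.
\end{proof}

This completes the proof of the two main theorems. We turn to uniqueness in the case
$n=0$, which is proved in \cite{SW} by averaging over spheres around each vertex.
Following a single ray is enough, and this gives a slightly stronger statement.

\begin{theorem}\label{thm:unique}
Let $\la \in \C \setminus [-\rho\,,\rho]$ and $g \in \mathcal{C}(\partial T)$. Then
$K_0(g\,\mm)$ is the only $\la$-harmonic function $h$ such that, for every end $\xi$,
one has $h(x)/\Phi(x) \to g(\xi)$ as $x \to \xi$. This remains true if the limit is
required only along $\pi(o,\xi)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Dir}, $K_0(g\,\mm)$ is a solution. Let $h$ now be the difference of
two solutions. By Proposition \ref{pro:transfer}(a), $\Fc^{-|x|}\,h(x)$ tends to $0$
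along every ray from $o$. Hence so does
$$
u(x) = \Fc^{-|x|}\,\bigl(h(x) - F\,h(x^-)\bigr)\,, \quad x \ne o\,.
$$
For $x \ne o$, the equation $Ph(x) = \la\,h(x)$ and \eqref{eq:F} give
$$
\sum_{y\,:\,y^- = x} \bigl(h(y) - F\,h(x)\bigr)
= \bigl((q+1)\la - qF\bigr)\,h(x) - h(x^-)
= q\Fc\,\bigl(h(x) - F\,h(x^-)\bigr).
$$
That is, $u(x)$ is the mean of $u$ over the $q$ successors of $x$. One of them, say $y$,
must have $|u(y)| \ge |u(x)|$. Repeating this choice, we find a ray through $x$ along
which $|u|$ does not decrease from $x$ onwards. As $u$ tends to $0$ along that ray,
$u(x) = 0$. Consequently $h(x) = F^{|x|}\,h(o)$ for all $x$, and the equation at the
root reads $F\,h(o) = \la\,h(o)$. But $(q+1)(\la - F) = \Fc\,(q-t) \ne 0$. Thus
$h(o) = 0$ and $h \equiv 0$.
\end{proof}

Finally, we recover the solution of the Riquier problem at infinity, in the formulation
of \cite[Def.~4.9 and Cor.~4.10]{SW}.

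\begin{cor}\label{cor:Riq}
Given $g_0\,,\dots, g_{n-1} \in \mathcal{C}(\partial T)$, put $f_k = K_k(g_k\,\mm)$.
Then $f_k$ is $\la$-polyharmonic of order $k+1$, and at each $\xi \in \partial T$,
$$
\lim_{x \to \xi} \frac{(\la\cdot I - P)^k f_k(x)}{\Phi(x)}
= \lim_{x \to \xi} \frac{f_0(x) + \dots + f_k(x)}{\Phi_k(x)} = g_k(\xi)\,.
$$
\end{cor}

\begin{proof}
Lemma \ref{lem:poly} gives $(\la\cdot I - P)^k f_k = K_0(g_k\,\mm)$. For $j < k$,
Proposition \ref{pro:transfer}(a) gives $\Phi_j(x)/\Phi_k(x) \to 0$ as
$|x| \to \infty$. Both limits now follow from Theorem \ref{thm:Dir}.
\end{proof}

\end{document}
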